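\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Polynomial Time Recognition of $k$-Power Free Morphisms with $k\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1979, Bean, Ehrenfeucht, and McNulty studied $k$-power free morphisms, which are the morphisms that map $k$-power free words to $k$-power free words. Crochemore characterized them for $k=2$ in 1982. For $k\geq 3$, the known algorithms recognize them only among uniform morphisms or over small alphabets.

Let $k\geq 3$ be a fixed integer, let $h$ be a morphism between arbitrary finite alphabets, and let $\Vert h\Vert$ be its size. We show that it can be decided in time polynomial in $\Vert h\Vert$ whether $h$ is $k$-power free. We also show that if $h$ is not $k$-power free, then it fails on a word of length $O(\Vert h\Vert^k\log\Vert h\Vert)$.
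\end{abstract}

\section{Introduction}
Since the work of Thue \cite{Thue}, morphisms have been the main tool for building words without repetitions. A \emph{$k$-power} is a word $z^k$ with $z$ nonempty, and a word is \emph{$k$-power free} if none of its factors is a $k$-power. A \emph{witness} for a morphism $h$ is a $k$-power free word $x$ such that $h(x)$ contains a $k$-power. The morphism is \emph{$k$-power free} if it has no witness. For example, the morphism $0\mapsto012$, $1\mapsto02$, $2\mapsto1$ has a square free fixed point, but $01^{k-1}0$ is a witness, since its image is $01(20)^k12$.

Sufficient conditions for $k$-power freeness go back to Bean, Ehrenfeucht, and McNulty \cite{BEM}. For $k=2$, Crochemore \cite{Cro} gave a characterization and a sharp bound on the length of a shortest witness. We investigate the two corresponding problems for $k\geq3$:
\begin{itemize}
\item Problem $1$: Given a morphism, decide whether it is $k$-power free, and do so efficiently.
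\item Problem $2$: Bound the length of a shortest witness in terms of the morphism.
\end{itemize}
Binary morphisms were treated by Karhum\"aki \cite{Kar}, Ker\"anen \cite{Ker}, and Wlazinski \cite{Wla01}, who proved the bound $k^2$. Leconte \cite{Lec} treated cubes over three letters. Richomme and Wlazinski showed that over three or more letters no finite set of words tests all morphisms \cite{RW02}. In \cite{RW07} they proved the bound $k\vert\Sigma\vert+k+1$ for uniform morphisms on $\Sigma$, and they stated decidability in the general case as an open problem. The related question whether the iterates of a morphism on a given word are $k$-power free is decidable by \cite{MS}.

In the current article we solve both problems for all morphisms and all $k\geq3$. For every fixed $k$, the algorithm runs in polynomial time and the bound is polynomial.

Our main tool comes from the transition problem of Restivo and Salemi, which asks to join two power free words by a third one. It was solved for extendable cube free words by Petrova and Shur \cite{PS}, and for most exponents and alphabets by Rukavicka \cite{Ruk}. Rukavicka leaves a given infinite word for a prepared word $xt$, where the letter $x$ does not occur in $t$. He switches at an occurrence of the longest prefix of $xt$ that is recurrent in the given word. A repetition through the switching point would then need an earlier copy of a longer prefix, or else it is excluded by counting the letters $x$. Proposition \ref{switch} below is a quantitative form of this idea for walks in a graph. The edges leaving one vertex take the role of $x$, and a switching point is found within logarithmically many choices.

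Let us outline the proof. A power $u^k$ in the image of a witness gives $k$ factorizations of $u$, which together form one walk in a finite graph. We characterize the morphisms that have a witness by the existence of a ``clean'' walk. Given such a walk, we keep its two ends and replace its middle by a transition walk that has a short description and contains a factor absent from the ends. The result is again clean, and it belongs to a list of polynomial size that can be computed from $h$.

We use several other known ideas. Lemma \ref{ps} is due to Ker\"anen and Leconte \cite{Ker,Lec}. The graph in Lemma \ref{graph} is a folded graph in the sense of Stallings \cite{Sta}, and part (3) of that lemma restates Wlazinski's lemma on synchronized powers \cite{Wla16}. Shortening all $k$ copies of $u$ simultaneously is the reduction technique of \cite{RW07,Wla16}. Obtaining many power free words by doubling a letter goes back to Brandenburg \cite{Bra}.

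The degree of our polynomial depends on $k$ and is very large. We do not know the complexity of the problem when $k$ is a part of the input, and we do not treat fractional exponents.

\section{Preliminaries}
We fix an integer $k\geq3$. All constants, including those in the $O$-notation, depend only on $k$. Let $h:\Sigma^*\to\Theta^*$ be a morphism. The words $h(a)$ with $a\in\Sigma$ are called \emph{blocks}, and $\Vert h\Vert=\vert\Sigma\vert+\sum_{a\in\Sigma}\vert h(a)\vert$.

Let $w[i]$ denote the letter of $w$ at position $i$, counted from $0$. Let $w[i..j)$ denote the factor on the positions $i,\dots,j-1$, and let $w[i..)$ denote the suffix starting at $i$. We write $z^\omega=zzz\cdots$. A nonempty word is \emph{primitive} if it is not a power of a shorter word. The \emph{cover} of an interval of positions of $h(x)$ is the shortest factor of $x$ whose image includes this interval.

A \emph{walk} in a directed graph is a word over the set of edges, so a $k$-power in a walk always means a repetition of edges. If the edges carry letters, the walk spells a word, called its \emph{label}. The \emph{mirror} version of a definition or statement is obtained by reversing all words and edges.

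We use two published results. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p+q$ with periods $p$ and $q$ has the period $\gcd(p,q)$. In particular, if it is a factor of $z^\omega$ with $z$ primitive and $\vert z\vert=q$, then $q$ divides $p$. A \emph{cubic run} is an occurrence of a factor that is at least three times as long as its least period and cannot be extended with this period. A word of length $n$ has at most $n/2$ cubic runs \cite{CIK}.

A \emph{break} of a word $w$ is a pair $(d,q)$ with $q\geq1$ such that $w[d]\neq w[d-q]$ and $w[j]=w[j-q]$ for $d-\lfloor q/16\rfloor\leq j<d$. The following standard estimates say that breaks are sparse.

\begin{lemma}\label{breaks}
Let $w$ be $(k+1)$-power free and let $Q\geq1$.
\begin{enumerate}
\item Two occurrences in $w$ of a word of length $n$ are more than $n/k$ positions apart.
\item For an interval $I$, there are $O(1+\vert I\vert/Q)$ breaks with $d\in I$ and $Q\leq q<2Q$. Hence there are $O(\vert I\vert/Q+\log(2\vert w\vert))$ breaks with $d\in I$ and $q\geq Q$.
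\item For a position $j$, there are $O(1)$ breaks with $d-q=j$ and $Q\leq q<2Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two closer occurrences would give a $(k+1)$-power, which proves (1). For bounded $Q$ the counts are trivial, so let $Q$ be large. In (3), the word $w[j-\lfloor Q/16\rfloor..j)$ occurs just before every such $d$, and (1) applies.

For (2), suppose that two different breaks $(d,q)$, $(d',q')$ in this range satisfy $d\leq d'\leq d+Q/(64k)$ and $\vert q-q'\vert\leq Q/(64k)$. If $q=q'$, then $d<d'$ and the second break gives $w[d]=w[d-q]$, which is false. If $q\neq q'$, then the factor of length $\lceil Q/32\rceil$ ending before $d$ occurs both $q$ and $q'$ positions earlier, contrary to (1). This gives the first count. The second follows by summing over $Q,2Q,4Q,\dots$.
\end{proof}

\section{Power Free Morphisms}
We call $h$ \emph{admissible} if it has a nonempty block and no witness of length at most $k+1$. We assume that $h$ is admissible until the main theorem. The first lemma restricts the ways in which blocks can overlap.

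\begin{lemma}\label{ps}
All blocks are nonempty. If $h(a)=ps$, where $p$ is a prefix of $h(b)$ and $s$ is a suffix of $h(c)$, then $b=a$ or $c=a$. In particular, no block is a prefix or a suffix of the block of another letter.
\end{lemma}
\begin{proof}
If $h(a)$ is empty and $h(b)$ is not, then $b^{k-1}ab$ is a witness. If $b\neq a\neq c$, then $ca^{k-1}b$ is a witness, because its image contains $(sp)^k$. For the last claim take $b=c$ and let $s$ or $p$ be empty.
\end{proof}

The next lemma represents the images under $h$ by walks in a graph.

\begin{lemma}\label{graph}
We can construct in polynomial time a graph $\Gamma$ with edges labelled by $\Theta$, with at most $\Vert h\Vert$ vertices, and with a base vertex $o$, such that:
\begin{enumerate}
\item Edges with a common tail have different labels, and so do edges with a common head.
\item Every closed walk visits $o$, and the labels of the first return walks to $o$ are exactly the blocks. Thus the closed walks at $o$ are the walks $\omega(x)$ with label $h(x)$, where $x\in\Sigma^*$.
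\item The word $x$ is $k$-power free if and only if $\omega(x)$ is $k$-power free.
\end{enumerate}
\end{lemma}
\begin{proof}
Form a bipartite graph by joining a left vertex $p$ to a right vertex $s$ whenever $p,s$ are nonempty and $ps$ is a block. By Lemma \ref{ps}, its components are stars. The vertices of $\Gamma$ are these stars and $o$. Let $[p,s]$ denote the star with the edge $(p,s)$, and let $[p,s]=o$ if $p$ or $s$ is empty. For every factorization $pbs$ of a block with $b\in\Theta$, draw an edge with label $b$ from $[p,bs]$ to $[pb,s]$. Identify parallel edges with the same label.

If $[p,bs]=[p',bs']$, then $s=s'$ or $p=p'$. In both cases $[pb,s]=[p'b,s']$; note that if $p=p'$ and one of $s,s'$ is empty, then both are. With the mirror argument this gives (1).

In a star, every left vertex is adjacent to every right vertex. By induction, a walk from $o$ with label $p$ that has not returned to $o$ ends in the star of the left vertex $p$, and if the next edge leads to $o$ then it completes a block. A closed walk avoiding $o$ would give infinitely many blocks. This proves (2).

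A $k$-power in $x$ gives one in $\omega(x)$. Conversely, let $\omega(x)$ contain $Y^k$. If $Y$ starts at $o$, then $x$ contains a $k$-power. Otherwise the label of $Y$ is $sh(y)p$, where $ps$ is a block $h(a)$. Then $x$ contains $cy(ay)^{k-1}b$, where $s$ is a suffix of $h(c)$ and $p$ is a prefix of $h(b)$. By Lemma \ref{ps}, $x$ contains $(ay)^k$ or $(ya)^k$.
\end{proof}

We often use the following consequence of (1): if the label of a walk has period $q$ and the walk visits the same vertex at two times $q$ apart, then the walk itself has period $q$.

Let $G$ be the graph whose vertices are the $k$-tuples of vertices of $\Gamma$ and whose edges are the $k$-tuples of edges with a common label. It also satisfies Lemma \ref{graph}(1). Let $\pi_1,\dots,\pi_k$ be the projections to the coordinates.

\begin{definition}
A \emph{chain} is a triple $(\alpha,U,\beta)$, where
\begin{enumerate}
\item $U$ is a walk in $G$ from $(v_0,\dots,v_{k-1})$ to $(v_1,\dots,v_k)$, and $v_0\neq v_1$,
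\item $\alpha$ is a walk in $\Gamma$ from $o$ to $v_0$ that visits $o$ only at its start, and
\item $\beta$ is a walk in $\Gamma$ from $v_k$ to $o$ that visits $o$ only at its end.
\end{enumerate}
The \emph{word} of the chain is the word $x$ with $\omega(x)=\alpha\pi_1(U)\cdots\pi_k(U)\beta$. We call the factors $\pi_j(U)$ the \emph{copies}. The chain is \emph{clean} if $U$ is $k$-power free and the image of every $k$-power in $x$ lies inside one copy.
\end{definition}
\begin{remark}
If $u$ is the label of $U$, then $x$ is the cover of an occurrence of $u^k$. The condition $v_0\neq v_1$ implies that, along this occurrence, vertices visited at times $\vert u\vert$ apart are always different. So this power does not come from a power in $x$.
\end{remark}

A power in a cover cannot stick out far from the covered interval.

\begin{lemma}\label{cover}
Let $c$ be the cover of an interval $I$, let $y^k$ be a factor of $c$, and let $e=\vert h(y)\vert$. Then the image of $y^k$ has more than $(k-1)e$ positions in $I$, unless $c=a^k$ for a letter $a$ and the image sticks out on both sides of $I$.
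\end{lemma}
\begin{proof}
The image sticks out on the left by less than the first block of $y$, and on the right by less than the last one. If it sticks out on both sides, then $c=y^k$. If moreover $\vert y\vert\geq2$, then these two blocks have total length at most $e$.
\end{proof}

The next proposition characterizes the admissible morphisms that have a witness.

\begin{proposition}\label{clean}
\begin{enumerate}
\item If $h$ has a witness, then there is a clean chain $(\alpha,U,\beta)$ such that its word and the label of $U$ are $k$-power free.
\item If there is a clean chain with the word $x$, then $h$ has a witness $x'$ with $\vert h(x')\vert\leq\vert h(x)\vert$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take a shortest $k$-power $u^k$ in the image of a witness, and let $x$ be its cover. Then $u$, $x$, and $\omega(x)$ are $k$-power free. Cutting $\omega(x)$ at the ends of the $k$ copies of $u$ gives the chain.

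For (2), suppose that there is no such witness. Then the cover of a $k$-power contains a $k$-power, in $x$ and in every word with a shorter image. We shall find a $k$-power in $U$, which is a contradiction.

Choose a factor $y^k$ of $x$ with $q=\vert h(y)\vert$ minimal, and let $z=h(y)$. Its image lies in one copy, so it corresponds to an interval $I$ of positions of $U$. The word $z$ is primitive. Indeed, if $z$ is a power of a word of length $g\leq q/2$, apply Lemma \ref{cover} to the first $kg$ positions of the image of $y^k$. We get $kg>(k-1)q$, which is false.

Let $c$ be the cover of $I$ in the $j$-th copy. It contains a power $y_1^k$ with $e=\vert h(y_1)\vert\geq q$. If $c$ is not of the form $a^k$, then $kq>(k-1)e$ by Lemma \ref{cover}, and $q$ divides $e$ by Fine and Wilf. Hence $e=q$. If $c=a^k$ and $e\leq(k-1)q$, then again $q$ divides $e$. Here $h(a)$ is primitive, because $a^{k-1}$ is not a witness, and so $e=q$. If $c=a^k$ and $e>(k-1)q$, then $kq>(k-2)e$ forces $k=3$. Thus every copy is of one of two types:
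\begin{itemize}
\item Type $1$: $\pi_j(U)$ has period $q$ on $I$.
\item Type $2$: $k=3$, the cover is $aaa$, and $2q<\vert h(a)\vert<3q$.
\end{itemize}
If all copies are of type $1$, then $U$ has a $k$-power on $I$. Otherwise fix a copy of type $2$, and let $r=h(a)$ and $Q=\vert r\vert$. As the chain is clean, $r^3$ occupies an interval $J$ of positions of $U$. Renumber the positions so that $J=[-Q,2Q)$ and $I=[-i_1,Q+i_2)$, where $i_1,i_2\geq1$ and $i_1+i_2<q$. It remains to show that every copy has period $Q$ on $J$.

Consider a copy of type $2$, with the cover $bbb$. The middle blocks of $aaa$ and $bbb$ lie in $I$, so they start less than $q$ apart. It follows that the two cubes share at least $Q+\vert h(b)\vert$ positions. Both blocks are primitive, so $\vert h(b)\vert=Q$, and this copy has period $Q$ on $J$.

Consider a copy of type $1$, and suppose that it visits different vertices at the times $0$ and $Q$. Delete from $\omega(x)$ the closed walk that this copy makes on $[0,q)$. The label $rrr$ becomes $r\tilde rr$, where $\tilde r$ is both a prefix and a suffix of $r$, of length $\tilde Q=Q-q$. Note that $q<\tilde Q<2q$. The new walk has the label $\tilde r^3$ on $\tilde J=[-\tilde Q,2\tilde Q)$, and it visits different vertices at the times $0$ and $\tilde Q$. It has period $q$ on $\tilde I=[-i_1,\tilde Q+i_2)$, an interval of length $2q$. Since $z$ is primitive, the label on $\tilde I$ has no period less than $q$. Hence $\tilde r$ is primitive.

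The cover of $\tilde J$ contains a cube. Let its image occupy an interval $E$ and have length $3e$. The walk visits $o$ at two times $q$ apart inside $\tilde J$, so the cover is not the cube of a letter. Thus $\vert E\cap\tilde J\vert>2e$. If $e\geq\tilde Q$, then Fine and Wilf give $e=\tilde Q$, and the vertices at the times $0$ and $\tilde Q$ coincide. So $e<\tilde Q$, and $\vert E\cap\tilde J\vert<\tilde Q+e$ because $\tilde r$ is primitive. There are three cases.
\begin{itemize}
\item $E$ includes $\tilde I$. Then $E$ cannot reach an end of $\tilde J$, so $3e<\tilde Q+e$ and $e<q$. This is impossible on $\tilde I$.
\item $E$ does not include $\tilde I$ and lies within $r\tilde rr$. The labels on $[-Q,\tilde Q+i_2)$ and on $[-i_1,\tilde Q+Q)$ are factors of $rr$. So $aa$ is a witness, which is false.
\item $E$ sticks out of $r\tilde rr$, say on the left. Then the first block of the cube is longer than $q$, so $e>q$. As $E$ has more than $2e>\tilde Q$ positions in $\tilde J$, it includes the first $r$. Since $Q>q+e$, we get that $q$ divides $e$, contrary to $q<e<2q$.
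\end{itemize}
Hence the copies of type $1$ have period $Q$ on $J$ as well, and $U$ contains a cube.
\end{proof}

It remains to find a clean chain quickly. Let $\nu$ be the maximum of $\Vert h\Vert^k$ and a sufficiently large constant, and let $L=\lceil\log_2\nu\rceil$. Let $t=c_0L$, where $c_0$ is an integer constant so large that $t\,2^{-t/500}\nu^9<1$.

Our prepared word is a random binary word. Fix a square free word of length $t$ over $\{\mathtt a,\mathtt b,\mathtt c\}$; any four consecutive letters of it include $\mathtt a$. Replace $\mathtt b$ by $1011$ and $\mathtt c$ by $1101$. Replace each $\mathtt a$ by $101$ or $101101$, according to its own fair \emph{coin}. We obtain words $Y_1,\dots,Y_t$, and we put
\[D=01\,00\,11\,00\,Y_1\,00\,Y_2\,00\cdots00\,Y_t\,00\,11\,00\,10.\]
We call $11,Y_1,\dots,Y_t,11$ the \emph{syllables}. They form a square free sequence, and $00$ occurs only at the displayed places. The reversal of $D$ is a word of the same kind.

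\begin{lemma}\label{word}
\begin{enumerate}
\item The word $D$ is cube free, and a factor of $D$ with period $f$ has length at most $2f+8$.
\item A prefix or a suffix of $D$ with period $f$ has length at most $\min(2f-1,f+10)$.
\item The probability that $D$ begins with a given word of length $n$ is at most $2^{2-n/32}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A factor with period $f$ cannot contain $00$ at three positions $i,i+f,i+2f$, because this gives a square of syllables. Any nine consecutive letters contain $00$, which gives the bound $2f+8$.

The factors without $00$ are factors of $0Y0$ with $Y$ a syllable, and they are cube free. So a cube can only be $(0Y0)^3$, where the middle $Y$ is a syllable. The letters $01$ at the start and $10$ at the end exclude $Y=11$. If $Y$ begins with $10$, then the previous syllable equals $Y$ or ends with $0Y$. The former is a square of syllables, and the latter is impossible since no syllable contains $010$. The case $Y=1101$ is symmetric.

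The word $001100$ occurs only at the positions $2$ and $\vert D\vert-8$. So a prefix with period $f$ has length at most $f+7$, unless $f=\vert D\vert-10$. For $f\leq7$, inspection of $01001100Y_1$ shows that no square $z^2$ with $\vert z\vert=f$ is a prefix. This proves (2). A prefix of length $n$ determines at least $\lfloor(n-8)/32\rfloor$ coins, which proves (3).
\end{proof}

A strongly connected component $\mathcal S$ of $G$ is \emph{rich} if one of its vertices $\sigma$ has two outgoing edges that stay in $\mathcal S$. Every other component is a simple cycle or has no edge. For each rich $\mathcal S$ we fix $\sigma$ and two such edges, named $0$ and $1$. Let $G_{\mathcal S}$ be the subgraph induced by the vertices from which $\sigma$ is reachable. At each vertex of $G_{\mathcal S}$ other than $\sigma$ we fix a \emph{tree edge}, the first edge of a shortest walk to $\sigma$. An occurrence of an edge leaving $\sigma$ is a \emph{departure}.

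Let $\sigma'$ be the first common vertex of the tree paths from the heads of $0$ and $1$. Let $A_i$ be the edge $i$ followed by the tree path to $\sigma'$, and let $R$ be the tree path from $\sigma'$ to $\sigma$. For a binary word $d=d_1\cdots d_n$ put
\[C(d)=A_{d_1}RA_{d_2}R\cdots RA_{d_n}.\]
The departures of $C(d)$ spell $d$. The walks $A_0$ and $A_1$ have different last edges, so the edges by which $C(d)$ enters $\sigma'$ also spell $d$. In mirror statements, $\sigma'$ takes the role of $\sigma$, with its own tree.

An \emph{alternative} of a walk $V$ in a graph is a pair $(n,e)$, where $e\neq V[n]$ is an edge of this graph with the same tail as $V[n]$. The next proposition shows that logarithmically many alternatives suffice for switching to the prepared word.

\begin{proposition}\label{switch}
There is a constant $\ell$, and for every constant $c$ there is a constant $c'$, with the following property. Let $V$ be a $k$-power free walk in $G_{\mathcal S}$ with $\vert V\vert\leq\nu^2$. Suppose that an interval $I$ of its positions carries at least $c'L$ alternatives in $G_{\mathcal S}$, and let $\mathcal B$ be a set of at most $cL$ alternatives. Then there are an alternative $(n,e)\notin\mathcal B$ with $n\in I$, outcomes of the first $\ell$ coins, a number $j<\ell$, and a walk $\Lambda$ such that:
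\begin{enumerate}
\item Either $\Lambda$ is empty, or $j=0$ and $\Lambda$ is $e$ followed by the tree path to $\sigma$.
\item For all outcomes of the other coins, $V'=V[0..n)\Lambda C(D[j..))$ is a walk, $V'[n]=e$, and no $k$-power in $V'$ contains the position $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Cut $V$ in front of every departure, discard the initial piece, and regard the other pieces as letters of a word $\gamma$. This word is $k$-power free. Let $\delta[i]$ be the first edge of $\gamma[i]$.

We begin with an observation. Let $V'$ be a walk beginning with $V[0..n)e$, whose departures with indices $g,g+1,\dots$ spell $D$. Let $i$ be the index of its last departure at a position at most $n$, and suppose that $i\geq g-1$. Consider a $k$-power in $V'$ that contains the position $n$ and a departure with index at least $g$. Let it have $f$ departures per period. By Lemma \ref{word}(1) and (2), it contains at least $\max(f+1,2f-10)$ departures with index less than $g$. So it contains the departure $i-f$ and at least $\max(0,f-11)\geq\lfloor f/16\rfloor$ departures before that one. Therefore
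\begin{equation}\label{obs}
\begin{gathered}
(i,f)\mbox{ is a break of }\gamma,\mbox{ and the first difference between}\\
\gamma[i]\mbox{ and }\gamma[i-f]\mbox{ determines }(n,e).
\end{gathered}
\end{equation}

Let $s$ be the number of departures of $V$ in $I$. Let $N$ be a large constant, and put $\ell=64\lceil\log_2N\rceil+128$ and $\Delta=N/(2\ell)$.

\medskip\noindent
\emph{Many departures: $s\geq(c+1)NL$.} In this part the $O$-constants do not depend on $N$ or $c$. Call an index $i$ \emph{spoiled} if an alternative from $\mathcal B$ sits at the departure $i$, or if $\gamma$ has a break $(i,f)$ with $f>\Delta$. By Lemma \ref{breaks}(2), there are $O(s/\Delta+L)+cL$ spoiled indices in $I$. So among some $N$ consecutive departures in $I$ only $O(\ell)$ are spoiled. Renumber the indices so that these departures have indices $0,\dots,N-1$.

By Lemma \ref{word}(3), there is $\ell_0=O(\log\ell)$ and a choice of the first $\ell$ coins with two properties. First, $D[0..\ell)$ does not occur in $\delta[0..N)$. Second, $D[0..\ell_0)$ does not occur in $\delta[0..N)$ starting within the $\ell$ indices before a spoiled index.

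For $0\leq j\leq\ell$, let $o_j$ be the number of indices $g$ with $N/2-j\Delta\leq g<N-\ell$ at which $D[0..j)$ occurs in $\delta$. Then $o_0\geq N/4$ and $o_\ell=0$. Let $j<\ell$, and let $g$ be counted by $o_j$ but not by $o_{j+1}$. Then we can switch at the departure $i=g+j$, with $e=D[j]$ and $\Lambda$ empty. Suppose that no such switch satisfies the proposition. Then either $i$ is spoiled, or by the observation there is a break $(i,f)$ with $f\leq\Delta$ such that $D[0..j+1)$ occurs in $\delta$ at $g-f$. This occurrence is counted by $o_{j+1}$. By Lemma \ref{breaks}(3), it serves in this way for $O(\log N)$ indices $g$. Hence
\[o_j\leq O(\log N)\,o_{j+1}+b_j,\]
where $b_j=O(\ell)$, and $b_j=0$ for $j\geq\ell_0$. We get $o_{\ell_0}=0$ and $o_0\leq\exp(O((\log\log N)^2))$. This contradicts $o_0\geq N/4$ when $N$ is large, and we fix such an $N$.

\medskip\noindent
\emph{Few departures: $s<(c+1)NL$.} Now $s=O(L)$. For each alternative $(n,e)$ in $I$, let $j=0$ and let $\Lambda$ be $e$ followed by the tree path to $\sigma$. By \eqref{obs} and Lemma \ref{breaks}(2), only $O(L)$ alternatives admit a $k$-power that contains the position $n$ and reaches $C(D)$. Discard them, and discard $\mathcal B$. It remains to avoid the $k$-powers in $V[0..n)\Lambda$ that contain the position $n$.

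Let $\xi$ be the sequence of non-tree edges of $V$, followed by one new letter. Two consecutive non-tree edges determine the walk between them. So $\xi$ has no factor with a period $f$ and length $kf+1$. Let $m$ be the number of non-tree edges of $V$ in $I$, and let $i$ be the number of those before the position $n$. Every closed walk has a non-tree edge. Hence a $k$-power as above implies the following.
\begin{itemize}
\item If $e$ is a tree edge, then $\xi[0..i)$ ends with a $k$-power, say with period $f$. This power ends a cubic run, and $(i,f)$ is a break of $\xi$. There are $m-s$ alternatives of this kind, with different values of $i$ from an interval of length $m$. The powers of length at most $m/2$ lie in a factor of length at most $3m/2$, so they account for at most $3m/4$ values of $i$. The longer ones account for $O(L)$ values, by Lemma \ref{breaks}(2).
\item If $e$ is not a tree edge, then $\xi[0..i)e$ ends with a $k$-power, say with period $f$. We have $\xi[i]\neq e$, since $\xi[i]$ either equals $V[n]$, or starts further along the tree path, or is the new letter. So $(i,f)$ is a break of $\xi$. It determines $e$, and it determines $n$ because a tree path repeats no vertex. This accounts for $O(m+L)$ alternatives.
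\end{itemize}
If $m/L$ exceeds a suitable constant, then at least $m/4-O(L)>0$ alternatives of the first kind remain. Otherwise $m=O(L)$, and at least $c'L-O(L)$ alternatives of the second kind remain. This is positive when $c'$ is large.
\end{proof}

We now define the walks from which the algorithm builds its candidates. To handle the components that are not rich, let $H$ be the following acyclic graph on \emph{states} $(v,i)$. An edge of $G$ from $v$ to $v'$ that joins two components leads from $(v,i)$ to $(v',0)$. An edge of a component that is a simple cycle of length $\lambda$ leads from $(v,i)$ to $(v',i+1)$, provided that $i+1<k\lambda$. Edges inside rich components are omitted. A $k$-power free walk of $G$ ends in the state given by its last vertex and the number of steps it has just made on a cycle component.

A power in a walk stays in one component. So the paths of $H$ from that state are exactly the continuations that keep the walk $k$-power free and use no edge inside a rich component. They have length at most $(k+1)\nu$, and we identify them with walks of $G$. For an edge $f$ of $G$, let $H(f,\theta)$ be the subgraph of $H$ induced by the states at which at least $\theta$ paths with last edge $f$ begin.

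Put $Z=\nu^9$. Let $K$ be a constant multiple of $L$, which is specified before Proposition \ref{main}.

\begin{definition}\label{atoms}
For every state of $H$ and every choice of a first and a last edge, take the lexicographically first $Z$ paths of $H$ with these data, or all of them if there are fewer. Let $\mathcal P$ consist of the factors of these walks and of their mirror versions. A \emph{bridge} is a walk of one of two forms:
\begin{itemize}
\item a product of two walks from $\mathcal P$, or
\item $\Lambda C(d)\Lambda'$ for a rich component, where $\vert d\vert\leq9t$, the walk $\Lambda$ is empty or is an edge followed by the tree path to $\sigma$, and $\Lambda'$ is of the mirror form.
\end{itemize}
Let $\mathcal F$ be the set of factors of the words $z^\omega$, where $z$ is a block or a nonempty factor of the label of a bridge. An \emph{atom} is a factor of one of the following walks or of their mirror versions:
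\begin{enumerate}
\item a bridge, an edge, or a $k$-power free walk inside a cycle component,
\item a walk whose label is a $k$-power free word of $\mathcal F$,
\item a walk in some $G_{\mathcal S}$ with fewer than $K$ alternatives in $G_{\mathcal S}$,
\item a path in some $H(f,1)$ or $H(f,Z)$ with fewer than $K$ alternatives in that graph.
\end{enumerate}
\end{definition}

\begin{lemma}\label{list}
The atoms have length $O(L\nu)$, and they can be listed in time polynomial in $\nu$.
\end{lemma}
\begin{proof}
The graph $H$ has polynomial size. Its paths can be counted by dynamic programming, and the first $Z$ paths with given data can be listed by a pruned search. There are $2^{O(L)}$ words $d$. So the bridges can be listed, and they have length $O(L\nu)$. A $k$-power free factor of $z^\omega$ is shorter than $k\vert z\vert$, and a walk is determined by its first vertex and its label. This settles (1) and (2).

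In (3), a position without an alternative carries a tree edge, so the walk is shorter than $(K+1)\nu$. A walk in (3) or (4) is determined by its start, its length, and fewer than $K$ bits: at a vertex with $r$ outgoing edges, at most $r-1$ yes-or-no questions identify the edge taken. Finally, $2^K$ is polynomial in $\nu$.
\end{proof}

For the next three statements suppose that $h$ has a witness. Fix a chain $(\alpha,U,\beta)$ as in Proposition \ref{clean}(1), with the word $x$. Let $P$ be the shortest prefix and $S$ the shortest suffix of $U$ whose labels are not in $\mathcal F$. Each of them is a product of two atoms. If they do not exist or if they overlap, then $U$ is a product of at most four atoms, and we shall need nothing more. So suppose that $U=PMS$.

Let $p=\vert U\vert$, and number the positions of $\omega(x)$ so that the $j$-th copy occupies $[(j-1)p,jp)$. For $0\leq i\leq k$, let $X_i$ be the factor of $\omega(x)$ on the positions at distance at most $\nu^2$ from $ip$, with the same numbering. These walks are $k$-power free. A walk of length at most $\nu^2$ is \emph{foreign} if its label is not a factor of $v^\omega$ for any factor $v$ of the label of any $X_i$. There are $O(\nu^8)$, hence fewer than $Z$, labels of such walks that are not foreign.

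We want to replace $U$ by a walk
\begin{equation}\label{new}
U'=U[0..n)\,W\,U[n'..).
\end{equation}
Here the first edge $e$ of $W$ differs from $U[n]$, so $(n,e)$ is an alternative of $U$. Likewise the last edge $e'$ of $W$ differs from $U[n'-1]$, and we call $(n',e')$ a \emph{mirror alternative}. We allow $n\geq n'$. The following choices have to be avoided.

\begin{definition}\label{bad}
An alternative $(n,e)$ with $n<\nu^2$ is \emph{bad} if, for some $i<k$ and $d=ip+n$, the word $X_i$ has a break $(d,q)$ with $kq>n$ and $X_i[d-q]=\pi_{i+1}(e)$.

Given $n$ and a walk $W_1$, a mirror alternative $(n',e')$ is \emph{bad for} $(n,W_1)$ if it is bad in the mirror sense, or if there are $0<i<k$ and $q$ such that, with $d=ip+n$ and $d'=(i-1)p+n'-1$,
\begin{enumerate}
\item the prefix of $\pi_{i+1}(W_1)$ of length $\lceil q/2\rceil$ occurs in $X_i$ at $d-q$,
\item $d'$ is the largest position less than $d-q$ with $X_i[d']\neq X_i[d'+q]$, and $\pi_i(e')=X_i[d'+q]$.
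\end{enumerate}
\end{definition}

\begin{lemma}\label{few}
There are $O(L)$ bad alternatives. For every $(n,W_1)$ there are $O(L)$ bad mirror alternatives.
\end{lemma}
\begin{proof}
Fix $i$ and consider $Q\leq q<2Q$. In the first part of the definition, $d$ lies in an interval of length $2kQ$, so there are $O(1)$ breaks by Lemma \ref{breaks}(2). Each of them determines $(n,e)$. In the second part, Lemma \ref{breaks}(1) leaves $O(1)$ values of $q$, and each determines $(n',e')$. There are $O(L)$ dyadic ranges for $q$.
\end{proof}

The next proposition shows that a foreign bridge prevents the powers that cross an end of a copy.

\begin{proposition}\label{ends}
In \eqref{new}, suppose that $\vert P\vert\leq n<\nu^2$, that $\vert S\vert\leq p-n'<\nu^2$, and that $W$ is a bridge with a foreign prefix $W_1$. Suppose that $(n,e)$ is not bad and that $(n',e')$ is not bad for $(n,W_1)$. If $U'$ is $k$-power free, then $(\alpha,U',\beta)$ is clean.
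\end{proposition}
\begin{proof}
Let $x'$ be the word of the new chain. Let $u'$ and $w$ be the labels of $U'$ and $W$, and let $p'=\vert u'\vert$. We have
\[\omega(x')=J_0\,\pi_1(W)\,J_1\,\pi_2(W)\cdots\pi_k(W)\,J_k,\]
where $J_i$ is a factor of $X_i$. Call an interval of positions \emph{crossing} if it does not lie inside one copy.

We claim that if the label has a period $q<p'$ on a crossing interval $E$ with $\vert E\vert\geq3q$, then $E$ meets each $\pi_j(W)$ in fewer than $q$ positions and includes none of them. If $E$ meets one in at least $q$ positions, then the label on $E$ is in $\mathcal F$. But $E$ then includes a projection of $P$ or of $S$, which is a contradiction. So if $E$ includes $\pi_j(W)$, then $\vert w\vert<q$, and $w$ occurs again in $E$ at distance $q$, say to the right. Since $q<p'$, this occurrence starts in $J_j$. Either it lies in $J_j$, or it runs into $\pi_{j+1}(W)$. In the latter case $w$ is a prefix of $vw$, where $v$ is a nonempty suffix of the label of $J_j$. In both cases $W_1$ is not foreign. This proves the claim.

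Applied to the occurrence of $(u')^k$, the claim shows that $u'$ is primitive. Also, $x'$ is not a power of a letter, because the label of $P$ is not in $\mathcal F$.

Now suppose that $x'$ has a factor $y^k$ whose image occupies a crossing interval $E$, and let $q=\vert h(y)\vert$. By Lemma \ref{cover}, more than $(k-1)q$ positions of $E$ lie in $(u')^k$. If $q\geq p'$, then Fine and Wilf give $q=p'$, contrary to $v_0\neq v_1$. So $q<p'$. By the claim, for some $i$ the interval $E$ consists of a suffix of $\pi_i(W)$, a factor of $J_i$, and a prefix of $\pi_{i+1}(W)$. Let their lengths be $\rho'$, $\lambda$, and $\rho$. We have $\rho,\rho'<q$, and hence $\lambda>q$. We refer to the positions of $J_i$ by their numbers in $X_i$, and put $d=ip+n$.
\begin{itemize}
\item If $\rho=\rho'=0$, then $X_i$ contains a $k$-power, which is false.
\item If $\rho>0$ and $\lambda\geq q+q/16$, then $(d,q)$ is a break of $X_i$ with $X_i[d-q]=\pi_{i+1}(e)$. Since $E$ is crossing, $kq>n$. So $(n,e)$ is bad. This case includes $\rho>0=\rho'$, since then $\lambda>2q$.
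\item If $\rho'>0=\rho$, then $(n',e')$ is bad by the mirror argument.
\item If $\rho,\rho'>0$ and $\lambda<q+q/16$, then $\rho>q/2$. The prefix of $\pi_{i+1}(W)$ of length $\rho$ occurs in $J_i$ at $d-q$. As $W_1$ is foreign, $\rho<\vert W_1\vert$. Moreover, $J_i$ has period $q$, and this period extends to the left by $\pi_i(e')$, which differs from $\pi_i(U[n'-1])$. So both conditions in the second part of Definition \ref{bad} hold, and $(n',e')$ is bad.
\end{itemize}
All cases are impossible, so the chain is clean.
\end{proof}

Let $c$ be a constant such that both numbers in Lemma \ref{few} are at most $cL$; it does not depend on $K$. Put $K=c'L$, where $c'>c$ is an integer given by Proposition \ref{switch}. We can now show that some clean chain has a short description.

\begin{proposition}\label{main}
If $h$ has a witness, then there is a clean chain $(\alpha,U',\beta)$ such that $U'$ is a product of at most $20$ atoms.
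\end{proposition}
\begin{proof}
We may suppose that $U=PMS$ as above. For a rich component $\mathcal S$ that contains an edge of $M$, let $M_{\mathcal S}$ be the longest prefix of $M$ ending in $\mathcal S$. Call $\mathcal S$ \emph{left large} if $M_{\mathcal S}$ has at least $K$ alternatives in $G_{\mathcal S}$. Define \emph{right large} in the mirror way. All positions $n$ and $n'$ chosen below are within $O(L\nu)<\nu^2$ of the respective ends of $U$, by Lemma \ref{list}.

\medskip\noindent
\emph{Case 1: some $\mathcal S$ is both left large and right large.} We choose the coins of $D$ in three steps.

Call a syllable \emph{inner} if it is not among the first $4\ell+1$ or the last $4\ell+1$ syllables. A \emph{stretch} is a factor of $D$ made of $\lfloor t/100\rfloor$ consecutive inner syllables, each followed by $00$. It depends on at least $t/500$ coins. Different outcomes of these coins give different words $d$, and hence different labels of $C(d)$. By the choice of $t$, we can fix all coins except the first $\ell$ and the last $\ell$ so that $C(d)$ is foreign for every stretch $d$.

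Let $I$ be the shortest interval of positions that starts at $\vert P\vert$ and carries at least $K$ alternatives in $G_{\mathcal S}$. Apply Proposition \ref{switch} to the prefix of $U$ that ends with $I$, with $\mathcal B$ the set of bad alternatives. We obtain $(n,e)$, $j$, $\Lambda$, and the first $\ell$ coins. The walk $U[\vert P\vert..n)$ is an atom. Let $W_1$ be the prefix of $\Lambda C(D[j..))$ that ends with the first stretch. It is foreign and does not depend on the last $\ell$ coins.

Next apply the mirror version of Proposition \ref{switch}, with $\mathcal B$ the set of mirror alternatives that are bad for $(n,W_1)$. We obtain $(n',e')$, $j'$, $\Lambda'$, and the last $\ell$ coins. Put
\[d=D[j..\vert D\vert-j'),\qquad W=\Lambda C(d)\Lambda',\]
and define $U'$ by \eqref{new}. It is a product of at most seven atoms. By Proposition \ref{ends}, it suffices to show that $U'$ is $k$-power free.

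A $k$-power in $U'$ lies neither in $U[0..n)$ nor in $U[n'..)$. If it contains the first edge of $W$ and does not pass the end of $C(d)$, then it is excluded by Proposition \ref{switch}. The mirror case is excluded too. Two possibilities remain.
\begin{itemize}
\item The power lies in $W$ without its first and last edges. A factor of this walk without departures uses each edge at most twice, so the power contains departures. They form a $k$-power in the sequence of departures. But this sequence is a factor of $D$, or a suffix of $D$ followed by one departure from $\Lambda'$. This contradicts Lemma \ref{word}(1) and (2).
\item The power includes $C(d)$. Let it have $f$ departures per period, and let $g=\vert d\vert\geq4t$. Then $g\leq2f+8$ by Lemma \ref{word}(1). On one side of $C(d)$ the power has at least $(3f-g)/2\geq g/4-6$ departures, and it has more than $f$ there if $f>g$. Shifting by one period, we find on this side a walk $C(d_1)$, where $d_1$ is a factor of $d$ with $\vert d_1\vert\geq g/5$. Each of $\Lambda,\Lambda'$ has at most two departures. So, after dropping at most three letters of $d_1$, the walk $C(d_1)$ lies in $U[0..n)$ or in $U[n'..)$. But $d_1$ still contains a stretch, whose walk is foreign. This is a contradiction.
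\end{itemize}

\medskip\noindent
\emph{Case 2: no component is both left large and right large.} Let $M_1$ be the longest of the walks $M_{\mathcal S}$ with $\mathcal S$ not left large, or the empty walk if there is none. Let $M_3$ be the suffix of $M$ defined in the mirror way. Both are atoms, and together they contain all edges of $M$ that lie inside rich components. If they cover $M$, take $U'=U$. Otherwise $M=M_1M_2M_3$, and $M_2$ is a path of $H$ from the state of $PM_1$.

For an edge $f$ of $M_2$ that joins two components, let $M_f$ be the prefix of $M_2$ ending with $f$. Let $a(f)$ be the number of alternatives of $M_f$ in $H$ that lead to a state of $H(f,Z)$. If $a(f)<K$, then $M_f$ is a product of three atoms: its initial part inside $H(f,Z)$, one edge, and a walk from $\mathcal P$. If no such edge $f$ has $a(f)\geq K$, then $M_2$ is a product of four atoms, and we take $U'=U$.

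Otherwise take the first $f$ with $a(f)\geq K$. Then $M_f$ is a product of five atoms. Write $M_2=M_fM'$. Read backwards from the mirror state of $M_3S$, the walk $M'$ is a path in the mirror version of $H(f,1)$. If it has fewer than $K$ alternatives there, then it is an atom, and we take $U'=U$. So suppose that it has at least $K$.

Among the alternatives counted by $a(f)$, choose one that is not bad, and denote it by $(n,e)$. At least $Z$ paths of $H$ from the state of $U[0..n)$ begin with $e$ and end with $f$. They have different labels, so one of the first $Z$ of them is foreign. Call it $W_1$.

Among the first $K$ alternatives of the backward path $M'$, choose one that is not bad for $(n,W_1)$, and denote it by $(n',e')$. The part of $M'$ after $n'$ is an atom. There is $W_2\in\mathcal P$ that leads from the head of $f$, ends with $e'$, and makes $W_2U[n'..)$ $k$-power free. Put $W=W_1W_2$ and define $U'$ by \eqref{new}.

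The walk $U[0..n)W_1$ is $k$-power free, and $f$ occurs only once in $U'$. So $U'$ is $k$-power free, and the chain is clean by Proposition \ref{ends}. In each subcase $U'$ is a product of at most $20$ atoms.
\end{proof}

The main theorem solves Problems $1$ and $2$. Its proof describes the algorithm.

\begin{theorem}
Let $k\geq3$ be an integer. There is an algorithm that, given a morphism $h$ between arbitrary finite alphabets, decides in time polynomial in $\Vert h\Vert$ whether $h$ is $k$-power free. If $h$ is not $k$-power free, then it has a witness of length $O(\Vert h\Vert^k\log\Vert h\Vert)$.
\end{theorem}
\begin{proof}
If all blocks are empty, then $h$ is $k$-power free. Otherwise test the polynomially many words of length at most $k+1$. If one of them is a witness, we are done. If not, then $h$ is admissible.

Construct $\Gamma$ and $G$, and list the atoms by Lemma \ref{list}. For every product $U$ of at most $20$ atoms, and for every pair of walks $\alpha,\beta$ in $\Gamma$ that are shorter than a longest block and are labelled by a prefix and a suffix of a block, test whether $(\alpha,U,\beta)$ is a clean chain. There are polynomially many triples of polynomial length, and each test takes polynomial time. Report that $h$ is $k$-power free exactly when no clean chain is found.

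If a clean chain is found, then $h$ has a witness by Proposition \ref{clean}(2). If $h$ has a witness, then a clean chain is found by Proposition \ref{main}. Its walk $U$ has length $O(L\nu)$. So Proposition \ref{clean}(2) gives a witness $x'$ with
\[\vert x'\vert\leq\vert h(x')\vert\leq k\vert U\vert+2\Vert h\Vert=O(\Vert h\Vert^k\log\Vert h\Vert).\qedhere\]
\end{proof}

\end{document}
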